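# Resummed and matched predictions for the $Y_bY_t$ interference in $b\bar bH$ production

Claude

*Autonomous unpublished manuscript*

**Abstract.** We resum the bottom-mass logarithms in the top-bottom interference contribution to the inclusive $b\bar bH$ cross section, which existing matched predictions add at fixed order. With $L=\ln(m_H^2/m_b^2)$, we show that it grows like $\alpha_s^3L^4$, and we compute its $L^4$ and $L^3$ terms analytically. We then sum its leading logarithms to all orders in closed form. The non-abelian leading logarithms cancel against the bottom-loop interference in gluon fusion. For the sum of the two processes we derive a five-flavor formula at next-to-leading logarithmic accuracy. It involves the $H\to\gamma\gamma$ soft function, the parton combination $f_g+2C_Ff_b$, and a quark-gluon evolution kernel. We check the results against known fixed-order amplitudes and give their matching to fixed order.

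## 1 Introduction

Cross sections involving $b$ quarks at hadron colliders depend on $m_b$ through logarithms and through powers. The 4-flavor scheme (4FS) keeps both at fixed order. The 5-flavor scheme (5FS) drops the powers and sums the logarithms into a $b$-quark parton distribution function (PDF).

For $b\bar bH$ production, the two schemes were combined at NLO+NLL by Bonvini, Papanastasiou and Tackmann [1], and in the FONLL approach in ref. [2]. The $Y_b^2$ term has since been matched to the N$^3$LO 5FS result [3], computed at NNLO in the 4FS [4], and matched differentially [5]. Current predictions are collected in ref. [6].

The $Y_bY_t$ interference is known at $\mathcal O(\alpha_s^3)$ [7], and at $\mathcal O(\alpha_s^4)$ for a heavy top quark [8]. It needs a chirality flip and so vanishes for $m_b\to0$ at fixed $Y_b$. For this reason ref. [1] added it as a nonsingular fixed-order term, and this is still how it is treated [5, 6]. In the Standard Model, however, $Y_b\propto m_b$. The interference then has the same power of $m_b$ as the $Y_b^2$ term, and we find that it has more logarithms.

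The corresponding interference in gluon fusion is known at NLO [9, 10] and NNLO [11]. Its logarithms have been resummed for the $gg\to H$ amplitude and at threshold [12–14], building on $H\to\gamma\gamma$ [15–17]. They come with the color factor $C_A-C_F$. One additional gluon was considered in refs. [18–20], and soft-fermion exchange in other amplitudes in ref. [21]. For Higgs decays, ref. [22] observed that real radiation changes the non-abelian double logarithms. To our knowledge, no resummation exists for the $b\bar bH$ interference, or for the total interference away from threshold.

In this paper we obtain three results:

1. the $L^4$ and $L^3$ terms of the $b\bar bH$ interference at $\mathcal O(\alpha_s^3)$, eq. (2.9);
2. the next-to-leading logarithmic (NLL) resummation of its sum with the gluon-fusion interference, eq. (2.15);
3. the leading logarithmic (LL) resummation of the $b\bar bH$ interference alone, eqs. (2.23) and (2.24).

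Section 2 contains the derivations and the matching to fixed order. In section 3 we give cross checks and state the accuracy and the assumptions. Explicit results are presented in section 4, and we conclude in section 5.

## 2 Matched cross section

We write $Q=m_H$, $m$ for the bottom pole mass, and

$$L=\ln\frac{Q^2}{m^2},\qquad \bar\alpha=\frac{\alpha_s(Q)}{2\pi},\qquad \bar z=1-z,\qquad d_A=N_c^2-1 .$$

The Higgs interactions are $-Y_bH\bar bb+\frac14\lambda F_tHG^a_{\mu\nu}G^{a\mu\nu}$. Here $Y_b=m_Y/v$ is the $\overline{\rm MS}$ coupling at $Q$, and $\lambda=\alpha_s/(3\pi v)$. The top form factor $F_t$ tends to one for $m_t\to\infty$. In all regions below it is probed by nearly on-shell gluons, so it is an overall factor. We take $m_H<2m_t$, where it is real.

Let $\sigma_{b\bar bH}$ be the $Y_bY_t$ term with $b$ quarks in the final state, and $\sigma_{ggH}$ the one without. We normalize their gluon-channel coefficients $C(z)$ by

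$$\sigma=\mathcal N\,\tau\,[f_g\otimes f_g\otimes C](\tau),\qquad \mathcal N=-6\,\sigma_0F_t\,\frac{m_Ym}{Q^2},\qquad \sigma_0=\frac{\alpha_s^2}{576\pi v^2}, \tag{2.1}$$

with $\tau=Q^2/E_{\rm cm}^2$. At lowest order only $\sigma_{ggH}$ contributes, and $C=\frac12(L^2-\pi^2-4)\,\delta(1-z)$. We drop further powers of $m/Q$ throughout. By LL and NLL we mean the terms $\bar\alpha^nL^{2n+2}$ and $\bar\alpha^nL^{2n+1}$ in $C$, counting $f_b\sim\bar\alpha L$.

The double logarithms come from a soft quark of momentum $\ell$ attached to two energetic partons $i,j$, with the mass term taken in its numerator. Define $s_{ij}=2p_i\cdot p_j$, $\xi=\ln(s_{ij}/s_{i\ell})$ and $\eta=\ln(s_{ij}/s_{j\ell})$. Then

$$\int\!\frac{d^3\ell}{(2\pi)^32E_\ell}\,\frac1{s_{i\ell}s_{j\ell}}=\frac{1}{16\pi^2s_{ij}}\int_{\xi,\eta>0}d\xi\,d\eta\;\theta\Big(\ln\frac{s_{ij}}{m^2}-\xi-\eta\Big). \tag{2.2}$$

For the two beams the integration region is the triangle $\triangle=\{\xi,\eta>0,\ \xi+\eta<L\}$. Its area is the lowest-order $L^2/2$.

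### 2.1 Fixed-order result

Consider $g^a(p_1)\,g^b(p_2)\to H\,b\,\bar b$. A final-state quark yields two logarithms only if it is soft. Three or more logarithms therefore require one quark to be soft and the other to be soft or collinear to a beam. The $q\bar q$ channel has no singularity for this second quark and is $\mathcal O(L^2)$. Below, $\hat p=\gamma\cdot p$, and the polarizations $\epsilon_{1,2}$ are transverse to both beams.

**Two soft quarks.** Let their momenta be $k_{1,2}$, and $K=k_1+k_2$. The Yukawa and top-induced amplitudes are

$$M_b=Y_bg^2\,T^aT^b\,\frac{\bar u\,\hat\epsilon_1\hat p_1\hat p_2\hat\epsilon_2\,v}{4\,(p_1\!\cdot\! k_1)(p_2\!\cdot\! k_2)}+(g_1\leftrightarrow g_2),\qquad M_t=-\frac{\lambda Q^2g^2}{2}\,(\epsilon_1\!\cdot\!\epsilon_2)\,if^{abc}T^c\,\frac{\bar u\hat Jv}{K^2}, \tag{2.3}$$

where $J=p_1/(p_1\!\cdot\! K)-p_2/(p_2\!\cdot\! K)$. The polarization sum gives a factor 2, the color sum gives $C_Ad_A/4$, and

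$${\rm tr}\big[(\hat k_1+m)\hat p_1\hat p_2(\hat k_2-m)\hat J\big]=-4mQ^2\Big(\frac{p_1\!\cdot\! k_1}{p_1\!\cdot\! K}+\frac{p_2\!\cdot\! k_2}{p_2\!\cdot\! K}\Big).$$

The crossed term contributes equally after integration, so that

$$2\,{\rm Re}\sum M_bM_t^*\to\frac{Y_b\lambda g^4mQ^4C_Ad_A}{K^2}\left[\frac1{(p_1\!\cdot\! K)(p_2\!\cdot\! k_2)}+\frac1{(p_1\!\cdot\! k_1)(p_2\!\cdot\! K)}\right]. \tag{2.4}$$

We divide by the Born term $\lambda^2Q^4d_A/2$ and integrate at fixed $K$, using

$$\int\frac{d\Phi_2}{p_2\!\cdot\! k_2}=\frac{1}{8\pi\,p_2\!\cdot\! K}\ln\frac{1+\beta}{1-\beta},\qquad \beta^2=1-\frac{4m^2}{K^2}.$$

With $K=x_1p_1+x_2p_2+K_\perp$ this gives

$$C_{\rm soft}=-\bar\alpha C_A\int\frac{dx_1\,dx_2}{x_1x_2}\,\delta(\bar z-x_1-x_2)\int_{4m^2}^{x_1x_2Q^2}\frac{dK^2}{K^2}\ln\frac{1+\beta}{1-\beta}. \tag{2.5}$$

For $x_1x_2Q^2\gg m^2$ the inner integral is $\frac12\ln^2(x_1x_2Q^2/m^2)-\pi^2/6$. The integral of $C_{\rm soft}$ from $z$ to 1 is thus $-\bar\alpha C_A(L+2\ln\bar z)^4/24+\mathcal O(L^2)$, or

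$$C_{\rm soft}=-\bar\alpha C_A\Big[\frac{L^4}{24}\,\delta(1-z)+\frac{L^3}{3}\,\frac1{\bar z_+}\Big]+\mathcal O(L^2). \tag{2.6}$$

**One collinear and one soft quark.** Set $p=p_1$, $n=p_2$ and $s=2p\cdot n=Q^2/z$. Let the antiquark $\ell$ be soft. The quark has momentum $k=\bar zp+k_\perp+(t/s)\,n$, with $t=2p\cdot k=k_T^2/\bar z$. Define $P=p-k$ and use the gauge $n\cdot A=0$. Labeling each amplitude by the line that emits $\ell$, we have

$$\begin{aligned}
M_b^{(n)}&=Y_bg^2\,T^aT^b\,\frac{\bar u\,\hat\epsilon_1\hat P\hat n\hat\epsilon_2\,v}{t\,s_{n\ell}}, &
M_b^{(p)}&=-Y_bg^2\,T^bT^a\,\frac{z}{\bar z}\,\frac{\bar u\,\hat n\hat\epsilon_2\hat p\hat\epsilon_1\,v}{s\,s_{p\ell}},\\
M_t^{(P)}&=-\frac{\lambda Q^2g^2}{2}\,T^aT^b\,\frac{\bar u\,\hat\epsilon_1\hat P\hat\epsilon_2\,v}{t\,s_{P\ell}}, &
M_t^{(p)}&=\frac{\lambda Q^2g^2}{2}\,T^bT^a\,\frac{\bar u\,\hat e\hat p\hat\epsilon_1\,v}{t\,s_{p\ell}},\\
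M_t^{(k)}&=\lambda Q^2g^2\,if^{abc}T^c\,\frac{\bar u\,\hat W\,v}{t\,s_{k\ell}}.
\end{aligned} \tag{2.7}$$

Here $e=\epsilon_2+(\epsilon_2\!\cdot\! k_\perp)\,n/(n\!\cdot\! P)$ and $W=W_\perp-(W_\perp\!\cdot\! k_\perp)\,n/(n\!\cdot\! k)$, where the three-gluon vertex gives

$$W_\perp=\frac{\epsilon_1\!\cdot\!\epsilon_2}{\bar z}\,k_\perp-(k_\perp\!\cdot\!\epsilon_1)\,\epsilon_2+\frac{k_\perp\!\cdot\!\epsilon_2}{z}\,\epsilon_1 .$$

The gluon entering the top vertex has virtuality $t+s_{P\ell}$. Hence $M_t^{(P)}$ applies for $s_{P\ell}\gg t$, while $M_t^{(p)}$ and $M_t^{(k)}$ apply for $s_{p\ell},s_{k\ell}\ll t$.

In the interference we replace $u\bar u\to\hat k$ and $v\bar v\to-m$. The traces follow from the two-dimensional identities

$$\gamma_\perp^\mu\gamma_{\perp\mu}=2,\qquad \gamma_\perp^\mu\gamma_\perp^\alpha\gamma_{\perp\mu}=0,\qquad \gamma_\perp^\mu\gamma_\perp^\alpha\gamma_\perp^\beta\gamma_{\perp\mu}=2\gamma_\perp^\beta\gamma_\perp^\alpha .$$

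After applying eq. (2.2), each product takes the form

$$-2Y_b\lambda g^4m\,d_A\,s\,K_r(z)\,\frac{A_r(t)}{16\pi^2t}, \tag{2.8}$$

where $A_r(t)$ is the allowed area in the $(\xi,\eta)$ plane. Four products contribute:

| $r$ | product | color$/d_A$ | trace$/(-m)$ | $K_r(z)$ | $\int A_r\,dt/t$ |
|---|---|---|---|---|---|
| 1 | $M_b^{(n)}M_t^{(P)*}$ | $\frac12C_F$ | $-8st(z^2+\bar z^2)$ | $C_F(z^2+\bar z^2)$ | $L^3/3$ |
| 2 | $M_b^{(n)}M_t^{(p)*}$ | $\frac12(C_F-\frac12C_A)$ | $8st\,\bar z^2/z$ | $(C_F-\frac12C_A)\,\bar z^2$ | $L^3/6$ |
| 3 | $M_b^{(n)}M_t^{(k)*}$ | $\frac14C_A$ | $-4st(z^3-\bar z^3)/z$ | $-\frac12C_A(z^3-\bar z^3)/\bar z$ | $L^3/6$ |
| 4 | $M_b^{(p)}M_t^{(k)*}$ | $-\frac14C_A$ | $-4stz$ | $-\frac12C_A\,z^3/\bar z$ | $L^3/6$ |

The areas are $A_{2,3,4}=\frac12\ln^2(t/m^2)$ and $A_1=\frac12L^2-A_2$, and $t$ runs from $m^2$ to $Q^2$. In row 4 the factor $1/t$ arises from $s_{pk}=t$ in eq. (2.2).

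The other products do not contribute. Those with $\ell$ on the same line on both sides have no mass term. The product $M_b^{(p)}M_t^{(P)*}$ has no soft logarithm, since that would need $s_{P\ell}\ll t$. The top amplitude with $\ell$ emitted from $n$ is not singular for $t\to0$.

With the collinear measure $z\,dt/(16\pi^2)$, each row adds $\frac12\bar\alpha K_r\int A_r\,dt/t$ to $C$. A factor 4 accounts for the two beams and for $b\leftrightarrow\bar b$. The pole of the sum at $z=1$ agrees with eq. (2.6), which fixes the distributions. We obtain

$$\boxed{\;C_{b\bar bH}=\bar\alpha\Big\{-\frac{C_A}{24}L^4\,\delta(1-z)+\frac{L^3}{3}\Big[C_F(2z^2+3\bar z^2)-C_A\frac{z^3}{\bar z_+}\Big]+\mathcal O(L^2)\Big\}.\;} \tag{2.9}$$

The leading-order $Y_b^2$ term scales as $m_Y^2\alpha_s^2L^2$. In the Standard Model, the ratio of the interference to it therefore grows like $\alpha_sL^2$ as $m\to0$.

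### 2.2 Resummed result for the sum of both processes: NLL

**Regions.** Each power of $\alpha_s$ brings at most two logarithms. A hard loop or a hard wide-angle emission brings none, so at NLL we only need tree-level $2\to1$ hard scatterings.

At first order in $m$, collinear factorization [23] involves a twist-two parton from one beam and a chiral-odd $b\bar bg$ correlator from the other. There are also mass corrections to twist-two terms, which have no logarithms beyond those in the PDFs. The twist-two parton can be a gluon or a $b$ quark. In both cases the tree-level coefficient of the correlator has poles only where a quark momentum vanishes.

Away from these poles the evolution is single-logarithmic and gives at most $\bar\alpha^nL^{n+1}$. For $n\ge1$ this is beyond NLL. For $n=0$ it is fixed by the lowest-order result, which has no single logarithm. All NLL terms thus come from the soft-quark region. Its scales are

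$$Q^2,\qquad \mu_\xi^2=Q^2e^{-\xi},\qquad \mu_\eta^2=Q^2e^{-\eta},\qquad \mu_s^2=Q^2e^{-\xi-\eta}.$$

Separating them as in ref. [16] gives

$$\sigma_{b\bar bH}+\sigma_{ggH}\propto\int_\triangle d\xi\,d\eta\;S(\xi+\eta,\mu)\;H(\mu)\otimes B(\xi,\mu)\otimes B(\eta,\mu). \tag{2.10}$$

The hard function $H$ is the massless interference of $b\bar b\to H+X$ with $gg\to H+X$. Each collinear function $B$ supplies a parton that is a quark on one side of the cut and a gluon on the other. Soft partons do not couple to final-state jets, because we sum over all cuts.

**Soft function.** Let $Y_i$ and $\mathcal Y_i$ be incoming fundamental and adjoint Wilson lines along beam $i$. In the Yukawa amplitude, the two gluons turn into quarks at points $x$ and $y$ on the incoming light rays. The soft operator is

$$O^{ab}=\bar q(x)Y_1(x)\,T^a\,Y_1^\dagger(0)\,\Gamma\,Y_2(0)\,T^b\,Y_2^\dagger(y)q(y),$$

with $\Gamma$ a Dirac matrix. The top amplitude gives $\mathcal Y_1^{ca}\mathcal Y_2^{cb}$. It is also evaluated at the origin, since soft momenta cannot resolve the distance between the two Higgs vertices.

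Points on different rays are spacelike separated, and along one ray time ordering coincides with path ordering. After summing over all soft final states we can therefore multiply the two operators. The identity $\mathcal Y^{ca}T^a=Y^\dagger T^cY$ gives

$$\mathcal Y_1^{ca}(0)\,\mathcal Y_2^{cb}(0)\,O^{ab}=C_F\;\bar q(x)\,Y_1(x)Y_1^\dagger(0)\,\Gamma\,Y_2(0)Y_2^\dagger(y)\,q(y). \tag{2.11}$$

All semi-infinite lines have canceled. What remains is the soft operator of $H\to\gamma\gamma$. The same cancellation occurs when a quark field sits on the other side of the cut, as it does for an incoming $b$ quark.

We can thus use the known result [16, 17]. At lowest order, $S(\mu_s)$ is the running mass $m(\mu_s)$ on $\triangle$, and

$$\frac{dS}{d\ln\mu^2}=\bar\alpha(\mu)\,C_F\Big(\ln\frac{\mu_s^2}{\mu^2}+\frac32\Big)S+\dots \tag{2.12}$$

The dots stand for a nonlocal kernel that does not contribute at NLL [16].

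**Hard function.** Its evolution follows from its one-loop poles. Up to color, the splitting amplitudes for $q^+\to q^+g^\pm$ are $(1,z)/\sqrt{\bar z}$. Those for $g^+\to g^+g^\pm$ are $(1,z^2)/\sqrt{z\bar z}$. Their relative phases are fixed by the common eikonal limit, and their interference has the color factor $C_A/2$.

The soft-quark factor is a spinor product divided by $s_{ij}$, so it scales as $s_{ij}^{-1/2}$. Evaluating it on the parent momentum gives an additional $\sqrt z$. The real-emission kernel is therefore $\frac12C_A(1+z^3)/\bar z$.

Let $D=1/\epsilon^2+\ln(\mu^2/Q^2)/\epsilon$. The poles of the quark and gluon form factors and those of the real emission are, respectively,

$$-\bar\alpha\Big[(C_F+C_A)D+\frac{3C_F+\beta_0}{2\epsilon}\Big]\delta(1-z),\qquad \bar\alpha\,C_A\Big[D\,\delta(1-z)-\frac1\epsilon\frac{1+z^3}{\bar z_+}\Big],$$

with $\beta_0=\frac{11}3C_A-\frac23n_f$. The $C_A$ double poles cancel, and

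$$\frac{dH}{d\ln\mu^2}=\bar\alpha(\mu)\Big[C_F\ln\frac{Q^2}{\mu^2}-\mathcal P^{(1)}-\mathcal P^{(2)}\Big]\otimes H. \tag{2.13}$$

The kernel $\mathcal P^{(i)}$ acts on beam $i$. Its diagonal part is

$$\mathcal P_d=\frac{C_A}{2}\,\frac{1+z^3}{\bar z_+}+\frac{3C_F+\beta_0}{4}\,\delta(1-z).$$

It also has an off-diagonal part, in which the emission of a quark swaps the quark and the gluon across the cut. At NLL this acts once, on the lowest-order boundary condition. That is row 2 of the table, so it adds $K_2(z)$ to $\mathcal P_d$.

**Collinear functions.** Eq. (2.10) is independent of $\mu$ and symmetric in the two beams. Eqs. (2.12) and (2.13) then imply

$$\frac{dB(\xi)}{d\ln\mu^2}=\bar\alpha(\mu)\Big[-C_F\ln\frac{\mu_\xi^2}{\mu^2}-\frac34C_F+\mathcal P\Big]\otimes B(\xi)+\dots \tag{2.14}$$

At $\mu=\mu_\xi$, $B$ is the coupling $g(\mu_\xi)$ times a combination of PDFs. An incoming gluon emits the soft quark on the Yukawa side, and an incoming $b$ quark emits it on the top side.

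Their relative weight follows from row 1 of the table. At fixed $\xi$, that row gives $\bar\alpha(L-\xi)\,C_F(z^2+\bar z^2)\otimes f_g$ per beam. This is the first-order expansion of $2C_Ff_b(\mu_\xi)$, with $f_{\bar b}=f_b$. The combination is therefore $f_g+2C_Ff_b$.

**Solution.** We evolve all functions to $\mu=Q$. Let $\bar\alpha_x$ denote the coupling at $\mu^2=Q^2e^{-x}$. Then

$$\frac{g(\mu_\xi)}{g(Q)}=\exp\Big[\frac{\beta_0}4\int_0^\xi\bar\alpha_x\,dx\Big],\qquad \frac{m(\mu_s)}{m}=\exp\Big[-\frac{3C_F}2\int_{\xi+\eta}^L\bar\alpha_x\,dx\Big].$$

Fixing the normalization at lowest order, we find

$$\boxed{\;\sigma_{b\bar bH}+\sigma_{ggH}=\mathcal N\,\tau\int_\triangle d\xi\,d\eta\;U(\xi,\eta)\,\big[\Phi(\xi)\otimes\Phi(\eta)\big](\tau)\;} \tag{2.15}$$

at NLL, where

$$\begin{aligned}
\ln U&=-C_F\int_0^\xi\!dx\int_0^\eta\!dx'\,\bar\alpha_{x+x'}+\frac{3C_F}2\Big(\int_0^{\xi+\eta}-\int_{\xi+\eta}^L\Big)dx\,\bar\alpha_x,\\
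\Phi(\xi)&=f_g(\mu_\xi)+2C_Ff_b(\mu_\xi)+\bar\alpha\,\xi\,\tilde{\mathcal P}\otimes f_g(\mu_\xi),\\
\tilde{\mathcal P}(z)&=\frac{C_A}2\,\frac{1+z^3}{\bar z_+}+\Big(C_F-\frac{C_A}2\Big)\bar z^2+\frac{\beta_0}2\,\delta(1-z).
\end{aligned} \tag{2.16}$$

The PDFs are ordinary 5-flavor PDFs.

The integrals can be carried out. We evolve the PDFs to $Q$ at first order and use $\int_\triangle\xi^i\eta^j=i!\,j!\,L^{i+j+2}/(i+j+2)!$. With $c_F=\bar\alpha C_F$, this gives

$$\sigma_{b\bar bH}+\sigma_{ggH}=\mathcal N\tau\,f_g\otimes\Big\{\mathcal A\,f_g+4C_FF_0\,f_b+2\bar\alpha F_1\big(\mathcal K\otimes f_g-P_{gq}\otimes\Sigma\big)\Big\}. \tag{2.17}$$

Here $\Sigma$ is the sum of the light quark and antiquark PDFs, $P_{gq}=C_F(1+\bar z^2)/z$, and

$$\begin{aligned}
F_0&=\sum_{n\ge0}\frac{(-c_F)^n\,n!\,L^{2n+2}}{(2n+2)!},\qquad F_1=\sum_{n\ge0}\frac{(-c_F)^n\,(n+1)!\,L^{2n+3}}{(2n+3)!},\\
\mathcal A&=\sum_{n\ge0}\frac{(-c_F)^n\,n!\,L^{2n+2}}{(2n+2)!}\Big[1+\frac{3c_FL}2\,\frac{2n+1}{2n+3}-\frac{\beta_0\bar\alpha c_FL^3}{4}\,\frac{(n+1)^2}{(2n+3)(2n+5)}\Big],\\
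\mathcal K&=\tilde{\mathcal P}-P_{gg}-C_F(z^2+\bar z^2)=-C_A\Big[\frac{z^3}{\bar z_+}+\frac{4-4z+5z^2}{2z}\Big]-C_Fz^2 .
\end{aligned} \tag{2.18}$$

The series $\mathcal A$ coincides with the NLL series for the $H\to\gamma\gamma$ amplitude [16]. The LL result is $F_0$, which does not depend on $C_A$.

### 2.3 Resummed result for $b\bar bH$ alone: LL

We now compute $\sigma_{ggH}$ with any number of real gluons and subtract it from the sum. In $\sigma_{ggH}$ the bottom line closes within the Yukawa amplitude. Further quark pairs cost at least one logarithm. At LL all momenta are strongly ordered, and we order them in transverse momentum.

Follow the quark line from the Yukawa vertex in either direction. At each gluon vertex there are two possibilities. The quark can keep nearly all its momentum, and then the vertex is eikonal. Or it can hand nearly all of it to the gluon and continue as a much softer quark. We call the second case a conversion.

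At every stage, two partons $i,j$ are quarks in the Yukawa amplitude and gluons in the top amplitude. We call them the ends of the dipole. Initially they are the two beams. When $i$ converts, the softer quark $k$ replaces it as an end. The line is finally closed by the soft quark $\ell$ that carries the mass.

We give each dipole an origin $(\xi_*,\eta_*)$ with $\xi_*+\eta_*=\ln(Q^2/s_{ij})$, starting from $(0,0)$. A soft momentum $q$ has coordinates

$$\xi=\xi_*+\ln\frac{s_{ij}}{s_{iq}},\qquad \eta=\eta_*+\ln\frac{s_{ij}}{s_{jq}},$$

so that $\xi+\eta=\ln(Q^2/q_T^2)$. Three rules determine the LL series.

**(i) Weight of a conversion.** For $k_2\ll k_1$, the first term in eq. (2.4) describes a conversion of end 1 at a point $(\xi_1,\eta_1)$. It is followed by the soft quark at $\xi>\xi_1$, $\eta>\eta_1$. By eq. (2.5), its weight is $-w\,d\xi_1d\eta_1$, where

$$w=\tfrac12\bar\alpha C_A .$$

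The second term in eq. (2.4) does the same for end 2.

This is the cut through the quark pair. The adjacent cut of the same diagram passes through the gluon that splits into the pair. The two propagators appear as $1/[k^2(k+\ell)^2]$, whose residues are opposite for $\ell\ll k$. A conversion that leaves a real gluon thus has weight $+w\,d\xi_1d\eta_1$. If the gluon is virtual, both poles contribute and cancel.

The weight is the same for every later dipole. Its kinematic part depends only on the directions $i$ and $j$, and crossing changes only phases. It is double-logarithmic only for $k$ collinear to $i$ or $j$. By color coherence, all partons within that cone radiate in the top amplitude as their parent gluon does. The color factor is then again the $C_A/2$ from $f^{abc}T^bT^c$.

**(ii) Ordering.** After $i$ converts at $(\xi_1,\eta_1)$, the new dipole has $s_{kj}=s_{ij}e^{-(\eta_1-\eta_*)}$. Its origin is thus $(\xi_*,\eta_1)$, and all later conversions have $\eta>\eta_1$.

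The next conversion of the same end, with momentum $k'$, must also have $s_{ik'}\ll s_{ik}$. Otherwise the propagator $1/(s_{ik}+s_{ik'})$ removes a logarithm. This condition is $\xi>\xi_1$. For the other end, exchange $\xi$ and $\eta$.

The conversions of each end therefore form a chain increasing in both coordinates, and $\ell$ lies above both chains. Assign the corner $\{\xi'>\xi_1,\ \eta'<\eta_1\}$ to a conversion of $i$. Assign the corner $\{\xi'<\xi_2,\ \eta'>\eta_2\}$ to a conversion of $j$. The condition between the two chains is precisely that corners of different type do not overlap.

**(iii) Eikonal gluons.** We sum over real and virtual ones. On lines that carry a gluon on both sides of the cut, they cancel. On an end, the two Wilson lines combine into one fundamental line, by the identity used in eq. (2.11). Eikonal gluons thus exponentiate with weight $-c_F$ per unit area wherever they resolve the dipole.

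A gluon resolves the dipole if two conditions hold. It must lie above the current origin. Its invariant with each end must also exceed the virtuality at which that end next converts. Together these conditions select the rectangle $[0,\xi]\times[0,\eta]$ spanned by $\ell$, with all corners removed.

This region is a staircase polygon, and we arrive at

$$C_{ggH}^{\rm LL}=V(L)\,\delta(1-z),\qquad V(L)=\int_\triangle d\xi\,d\eta\;v(\xi,\eta),\qquad v=\sum_{\rm polygons}w^{\,\#\,{\rm corners}}\;e^{-c_F\,{\rm Area}} . \tag{2.19}$$

The sum includes the integrals over the corner positions. If quark cuts are allowed as well, the weights $\pm w$ cancel and $v=e^{-c_F\xi\eta}$, in agreement with section 2.2.

**Summation.** Sums of this type are familiar from statistical mechanics [24]. Define

$$G=\int_0^\infty d\xi\,d\eta\;e^{-\nu_1\xi-\nu_2\eta}\,v(\xi,\eta).$$

The rescaling $\xi\to\rho\xi$, $\eta\to\eta/\rho$ preserves areas and measures. Hence $v$ depends only on $\xi\eta$, and $G$ depends only on $\nu=\nu_1\nu_2$.

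A horizontal section of the polygon is an interval of length $h>0$. As $\eta'$ increases, a corner of type $i$ moves its right endpoint by any positive amount. A corner of type $j$ moves its left endpoint by less than $h$. The final $\xi$ is the initial length plus all moves of the right endpoint. The transformed weight $\psi(h)$ of polygons whose top section has length $h$ therefore obeys

$$(\nu_2+c_Fh)\,\psi=X+Z,$$

$$X(h)=e^{-\nu_1h}+w\int_0^h e^{-\nu_1(h-h')}\psi(h')\,dh',\qquad Z(h)=w\int_h^\infty\psi(h')\,dh' .$$

It follows that $X'=-\nu_1X+w\psi$ and $Z'=-w\psi$, so that

$$(Z/X)'=\nu_1\,Z/X-\frac{w\,(1+Z/X)^2}{\nu_2+c_Fh}. \tag{2.20}$$

At $h=0$ we have $Z/X=wG$. Shifting $h$ only shifts $\nu_2$ in these equations, so $Z(h)/X(h)=wG\big(\nu_1(\nu_2+c_Fh)\big)$. Eq. (2.20) becomes

$$\nu G-c_F\,\nu\,G'=(1+wG)^2 . \tag{2.21}$$

This is a Riccati equation, like those for double logarithms in Regge kinematics [25]. Expanding $G=\sum_ng_n\nu^{-n-1}$ gives $g_0=1$ and

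$$g_n=(2w-n\,c_F)\,g_{n-1}+w^2\sum_{j=0}^{n-2}g_j\,g_{n-2-j},\qquad V(L)=\sum_{n\ge0}\frac{g_nL^{2n+2}}{(2n+2)!}. \tag{2.22}$$

To solve it in closed form, set $\zeta=\nu/c_F$, $\kappa=C_A/(2C_F)$ and $1+wG=\zeta u'/(\kappa u)$. Eq. (2.21) turns into Kummer's equation $\zeta u''+(1-\zeta)u'+\kappa u=0$. The condition $G\to0$ at large $\nu$ selects the confluent hypergeometric function $u=U(-\kappa,1,\zeta)$. Since the Laplace transform of $V$ is $G(\omega^2)/\omega$,

$$V(L)=\frac1w\int\frac{d\omega}{2\pi i}\,\frac{e^{\omega L}}{\omega}\left[\frac{\zeta\,U(1-\kappa,2,\zeta)}{U(-\kappa,1,\zeta)}-1\right]_{\zeta=\omega^2/c_F}, \tag{2.23}$$

with the contour to the right of all singularities. At large $N_c$, $\kappa=1$ and $V=[\cosh(\sqrt{c_F}\,L)-1]/c_F$.

Subtracting $\sigma_{ggH}$ from the sum, we obtain

$$\boxed{\;\sigma_{b\bar bH}^{\rm LL}=\mathcal N\,\tau\,[f_g\otimes f_g](\tau)\;\big[F_0(L)-V(L)\big].\;} \tag{2.24}$$

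### 2.4 Matching fixed order and resummation

The resummed results can be added to a fixed-order calculation once their common terms are removed:

$$\sigma^{\rm FO+res}=\sigma^{\rm FO}+\sigma^{\rm res}-\sigma^{\rm res}\big|_{\rm expanded}. \tag{2.25}$$

For the $\mathcal O(\alpha_s^3)$ interference used in ref. [1], this reads

$$\sigma_{b\bar bH}^{\rm FO+LL}=\sigma_{b\bar bH}^{\rm FO}+\mathcal N\tau\,[f_g\otimes f_g]\Big(F_0-V+\frac{wL^4}{12}\Big). \tag{2.26}$$

For the sum of both processes, $\sigma^{\rm res}$ is eq. (2.15). The $Y_b^2$ terms are unaffected and can be taken from refs. [1, 3, 5]. The two interference terms should be evaluated with the same $m$, $Y_b$ and scales, since their $C_A$ logarithms would otherwise not cancel.

## 3 Cross checks and perturbative accuracy

### 3.1 The complete $\mathcal O(\alpha_s^3)$ logarithms

The expansion of eq. (2.17) must equal the sum of eq. (2.9) and the virtual and real-gluon corrections to gluon fusion. The product $\alpha_sf_g$ is the same for four and five flavors at this order.

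The two-loop amplitude [9, 12, 14] gives

$$C_{\rm virt}=\bar\alpha\Big[\frac{C_A-C_F}{24}L^4+\frac{C_F}4L^3\Big]\delta(1-z). \tag{3.1}$$

For the real gluon we use the one-loop $gg\to Hg$ amplitudes [26]. Take the collinear limit with $m^2\ll t\ll Q^2$, and let $\rho=\ln(t/m^2)/L$. At double-logarithmic accuracy, the box functions with a $t$ channel reduce to $\rho^2L^2$ and the remaining one to $L^2$. Three helicity configurations interfere with the top amplitude. Relative to the lowest-order form factor, they are

$$R_1=1-\rho^2+\frac z2\rho^2,\qquad R_2=1+\frac12\rho^2,\qquad R_3=1-\rho^2-\frac{z}{2\bar z}\rho^2 .$$

They multiply the terms $1$, $z^4$ and $\bar z^4$ in $P_{gg}=C_A(1+z^4+\bar z^4)/(z\bar z)$. Integrating $R_i-1$ over $\rho$ for both beams gives

$$C_{\rm gluon}=-\bar\alpha\,C_AL^3\,\frac{4-4z+5z^2}{6z}. \tag{3.2}$$

There is no further $\delta(1-z)$ term. In the soft limit, the $k_T$-dependent box enters the two leading helicity amplitudes with opposite signs.

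The sum of eqs. (2.9), (3.1) and (3.2) is

$$\bar\alpha\Big\{C_F\Big(\frac{L^3}4-\frac{L^4}{24}\Big)\delta(1-z)+L^3\Big[C_F(z^2+\bar z^2)+\frac13\mathcal K(z)\Big]\Big\}. \tag{3.3}$$

This is exactly eq. (2.17) with $f_b=\frac12\bar\alpha L\,(z^2+\bar z^2)\otimes f_g$. The check confirms the cancellation of $C_AL^4$. It also tests the full $z$ dependence of $\mathcal P_d$ and the cancellation of rows 3 and 4 against real gluons. None of these entered section 2.2 from the fixed-order calculation.

### 3.2 One real gluon at two and three loops

The rules of section 2.3 also predict the abelian virtual corrections to the interference with one real soft gluon at $(\xi_1,\eta_1)$. Relative to the eikonal rate $4w$, each conversion has weight $\frac14$. An eikonal gluon has weight $\frac12$ inside the rectangle and 1 outside. The form factor is therefore

$$\frac2{L^2}\Big\{\int_\triangle e^{-c_F\xi\eta}+\frac14\int_{\triangle,\ \xi>\xi_1,\ \eta>\eta_1}e^{-c_F\xi\eta}\Big[e^{c_F(\xi-\xi_1)\eta_1}+e^{c_F\xi_1(\eta-\eta_1)}-2\Big]\Big\}.$$

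With $X=c_FL^2$, $\rho=\ln(k_T^2/m^2)/L$ and $y=(\xi_1-\eta_1)/L$, its expansion is

$$1-\frac X{12}\big(1-\rho^3+\rho^4\big)+\frac{X^2}{48}\Big[\frac4{15}-\rho^3+2\rho^4-\frac75\rho^5+\frac25\rho^6+y^2(\rho^3-\rho^4)\Big]+\dots \tag{3.4}$$

This agrees with the two- and three-loop result of Melnikov and Penin [18]. It tests both the conversion weight and the removal of the corners.

### 3.3 Accuracy

Eq. (2.9) is a direct expansion of tree-level amplitudes. The all-order results rest on the usual assumptions of perturbative resummation. These are the separation into momentum regions, the cancellation of Glauber-gluon exchange in inclusive cross sections, and, in section 2.3, color coherence for strongly ordered emissions.

The sum of the two processes is controlled up to terms $\bar\alpha^nL^{2n}$. For $b\bar bH$ alone, we have the NLL term only at $\mathcal O(\alpha_s^3)$.

The counting assumes that $\tau$ is not close to one. When the energy available for radiation is below $2m$, real pairs cannot be produced, and the threshold results of ref. [13] apply instead.

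## 4 Results

Let $x=\alpha_sL^2/\pi$. Eqs. (2.22) and (2.24) give

$$\begin{aligned}
\sigma_{b\bar bH}^{\rm LL}={}&\sigma_0F_t\frac{m_Ym}{Q^2}\,\tau[f_g\otimes f_g]\;\frac{\alpha_s}\pi\frac{C_AL^4}8\\
&\times\Big[1+\frac{5C_A-12C_F}{240}\,x+\frac{7C_A^2-29C_AC_F+44C_F^2}{26880}\,x^2+\dots\Big].
\end{aligned} \tag{4.1}$$

The second term predicts the leading logarithm of the NLO calculation of ref. [8]. The higher terms lie beyond existing fixed-order results.

In QCD the bracket is $1-x/240+227x^2/241920+\dots$. For $m_H=125$ GeV, $m=4.58$ GeV and $\alpha_s=0.113$, we have $x=1.57$, and the bracket is $0.996$. The higher leading logarithms in $b\bar bH$ are thus small, owing to a cancellation between color structures.

For the sum of both processes, the functions entering eq. (2.17) through $\mathcal O(\alpha_s^4)$ are

$$\begin{aligned}
\mathcal A&=\frac{L^2}2-c_F\Big(\frac{L^4}{24}-\frac{L^3}4\Big)+c_F\Big[\frac{c_FL^6}{360}-\Big(\frac{3c_F}{80}+\frac{\beta_0\bar\alpha}{120}\Big)L^5\Big]+\dots,\\
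F_0&=\frac{L^2}2-\frac{c_FL^4}{24}+\dots,\qquad F_1=\frac{L^3}6-\frac{c_FL^5}{60}+\dots
\end{aligned} \tag{4.2}$$

The LL factor multiplying the lowest order is $2F_0/L^2=1-C_Fx/24+\dots$, which is $0.92$ for the same inputs. The factor for the $gg\to H$ amplitude [12] is $1+(C_A-C_F)x/24+\dots$, which is $1.12$. Including real $b$ quarks thus reverses the sign of the double-logarithmic correction.

These numbers describe the leading tower only, and we do not give hadronic cross sections. The $L^3$ term in eq. (2.9) has the opposite sign to the $L^4$ term when convolved with a falling luminosity. The full interference at $125$ GeV is in fact negative [1], while its $L^4$ term is positive. At the physical masses the resummed results should therefore be used in the matched form of eq. (2.25).

## 5 Conclusions

We have extended the matched description of $b\bar bH$ production by resumming its $Y_bY_t$ term. This term contains up to four powers of $\ln(m_H^2/m_b^2)$ at its lowest order, which come from the emission of a soft $b\bar b$ pair. We computed the two highest powers and summed the leading tower in closed form.

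When the gluon-fusion interference is added, the soft function becomes that of $H\to\gamma\gamma$, and the non-abelian leading logarithms cancel. The sum has a five-flavor representation in terms of standard PDFs, which we derived at NLL and checked at $\mathcal O(\alpha_s^3)$. The next steps are a numerical implementation of eq. (2.25) and the NLL series for $b\bar bH$ alone.
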